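\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Short Disjoint Paths in Well-Balanced Orientations:\\
A Chv\'atal--Thomassen Theorem for Every Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An orientation of a graph gives a direction to each of its edges. Chv\'atal and Thomassen [JCTB, 1978] proved that a $2$-edge connected graph of diameter $d$ can be oriented so that each vertex reaches every other by a path whose length is bounded in terms of $d$. Nash-Williams [Canad.\ J.\ Math., 1960] proved that a $2k$-edge connected graph can be oriented so that each vertex reaches every other by $k$ arc-disjoint paths, with no control over their lengths. We show that the two conclusions can be had together, with no loss in connectivity. Every $2$-edge connected graph of diameter $d$ has a single orientation in which, for every $k$, any two vertices joined by $2k$ edge-disjoint paths are joined in each direction by $k$ arc-disjoint paths of length at most $(2k)^{c(d)}$. The exponent $c(d)$ depends on $d$ alone. In the same orientation, deleting fewer than $k$ arcs leaves every finite distance at most $(2k)^{c(d)}$. A lower bound shows that the exponent for disjoint paths must grow with $d$, and that for fixed $k$ paths of length $\Omega(d^{2k})$ can be unavoidable.
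\end{abstract}

\section{Introduction}

An \emph{orientation} of a graph turns every edge into an arc by choosing one of its two directions. Robbins \cite{robbins} proved in 1939 that a graph has a \emph{strong} orientation, one in which each vertex can reach every other, exactly when it is $2$-edge connected. This leaves open how short the directed paths can be made, and how many of them can be provided. Each of these questions has a classical answer. In this paper we answer them together.

We first fix some notation. Graphs are finite and may have parallel edges. A \emph{trail} is a walk that repeats no edge. We write $\lambda_G(u,v)$ for the maximum number of edge-disjoint paths between $u$ and $v$ in $G$. An orientation of $G$ is \emph{well-balanced} if it contains $\floor{\lambda_G(u,v)/2}$ arc-disjoint directed paths from $u$ to $v$ for all distinct $u$ and $v$. An oriented graph is \emph{balanced} if the in-degree and the out-degree agree at every vertex. The \emph{oriented diameter} of $G$ is the least diameter of an orientation of $G$, and $f(d)$ denotes its maximum over the $2$-edge connected graphs of diameter $d$.

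The question about length was taken up by Chv\'atal and Thomassen.

\begin{theorem}\cite{ct}\label{thmCT}
For every $d\ge 2$, we have $\frac12d^2+d\le f(d)\le 2d^2+2d$.
\end{theorem}

Babu, Benson, Rajendraprasad and Vaka \cite{bbrv} lowered the leading coefficient of the upper bound to $1.373$, by orienting a core subgraph first and then extending its orientation. Recently Ai et al.\ \cite{ai} proved that $f(d)\le\lceil d^2/2\rceil+d+18$ for simple graphs. So the length needed for one path is now known up to an additive constant. The question about the number of paths was settled by Nash-Williams.

\begin{theorem}\cite{nw}\label{thmNW}
Every graph has a well-balanced orientation.
\end{theorem}

To combine the two questions, let $f_k(d)$ be the least $\ell$ such that every $2k$-edge connected graph of diameter at most $d$ has an orientation with $k$ arc-disjoint paths, each of length at most $\ell$, from every vertex to every other. Theorem~\ref{thmCT} says that $f_1(d)=\Theta(d^2)$. For $k\ge2$ it is not clear that any such $\ell$ exists, and we know of no earlier bound.

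The undirected situation is simpler. As Chung and Garey \cite{cg} showed, deleting $t\ge1$ edges from a graph of diameter $d$ leaves a graph of diameter $O(td)$ if it stays connected. Nothing like this holds for directed graphs, even for well-balanced orientations of small diameter. For example, take vertices $p,q,v_1,\dots,v_n$, the arc $qp$, the arcs $pv_i$ and $v_iq$ for all $i$, and $n-1$ parallel copies of the directed path $qv_1\cdots v_np$. This oriented graph is balanced, hence well-balanced, and its diameter is at most $3$. Yet every path from $q$ to $p$ other than the arc $qp$ has length $n+1$.

Another natural approach is to orient disjoint spanning trees of small diameter towards and away from a root. Such trees have been studied by Chuzhoy, Parter and Tan \cite{cpt} and by Lee, Lin, Tsai and Wu \cite{lltw}. Their general upper bounds depend on the number of vertices. Moreover, this approach needs $2k$ disjoint spanning trees, which a $2k$-edge connected graph need not have.

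\subsection*{Our Results}

We show that $f_k(d)$ is finite for all $k$ and $d$, and that one orientation serves all pairs of vertices and all values of $k$. In Sections~\ref{secCore} and~\ref{secUpper} we prove that every $2$-edge connected graph $G$ of diameter at most $d$ has an orientation in which, whenever $\lambda_G(u,v)\ge2k$, there are $k$ arc-disjoint paths from $u$ to $v$ of length at most $(2k)^{c(d)}$ (Theorem~\ref{thmMain}). Thus Theorem~\ref{thmNW} holds for these graphs with a bound on the lengths that depends neither on the number of vertices nor on the degrees. The same orientation satisfies a directed analogue of the theorem of Chung and Garey. In Section~\ref{secLower} we prove a lower bound (Theorem~\ref{thmLower}). Together these give
\[
 \frac1{2k}\left(\binom{\floor{d/2}+2k}{2k}-1\right)\;\le\; f_k(d)\;\le\;(2k)^{c(d)} .
\]
So for fixed $d$ the growth in $k$ is polynomial, and the degree tends to infinity with $d$. The two bounds are far apart as functions of $d$, since our exponent is $c(d)=2^{2^{O(d)}}$. In particular, we do not improve the known bounds on $f(d)$.

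The plan of orienting a core and then attaching ears comes from \cite{ct,bbrv}. The use of Nash-Williams' pairing theorem to extend a balanced oriented subgraph follows Kir\'aly and Szigeti \cite{ks}, and the use of the local lemma to choose non-conflicting representatives follows Alon \cite{alon}. The main new step is the construction of the core. It is balanced, so it costs no connectivity, and it shields the graph against examples like the one above.

\section{A Balanced Oriented Core}\label{secCore}

Let $G$ be a $2$-edge connected graph of diameter at most $d$, where $d\ge1$, and put $h=d+1$. Take a breadth-first search tree with root $o$. Replace every edge $uv$ outside this tree by a path $uabv$, and add $a$ and $b$ to the tree as children of $u$ and $v$. Call the enlarged tree $T$, and call the edges $ab$ \emph{chords}. Then $T$ is a spanning tree of height at most $h$ in the subdivided graph, and the chords form a perfect matching of the leaves of $T$. (The root does not count as a leaf.)

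A strong orientation of the subdivided graph directs each subdivided edge as a path. Subdivision preserves $\lambda(u,v)$ for the original vertices and shortens no path. Hence it is enough to orient the subdivided graph, which we call $G$ throughout this section and the next.

\step{Terminology:} A \emph{vertical path} runs in $T$ from a vertex up to a proper ancestor, called its \emph{top}. A \emph{branch} at $u$ consists of an edge from $u$ to a child, together with the subtree of that child. A \emph{bow} is a trail made of a chord and two edge-disjoint vertical paths that start at the two ends of the chord. These paths are the \emph{legs} of the bow, and their tops are its \emph{tops}. The \emph{size} of a bow is its number of tree edges. It lies between $2$ and $2h$, so a bow has at most $2h+1$ edges.

\subsection{Algorithm {\sc ShortEars}}

\step{Input:} The graph $G$ and the tree $T$.

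\step{Output:} A partition of $E(G)$ into bows, called \emph{ears}, each with a \emph{rank}.

\step{Stage $i$, for $i=1,2,\dots$.} Initially $A=\{o\}$. Call a chord \emph{eligible} if its ends lie in different components of $T-A$. Choose a maximal set of eligible chords no two of which meet the same component. Extend each chosen chord to an ear of rank $i$ by following $T$ upwards from both ends until $A$ is reached. Add the vertices of these ears to $A$. Stop when $A=V(G)$.

\medskip
The set $A$ is always closed under taking ancestors, and it contains both ends of a chord or neither. Suppose that $v\notin A$ has its parent in $A$. The edge from $v$ to its parent is not a bridge, so some chord $ab$ has $a$ in the subtree of $v$ and $b$ outside it. This chord is eligible as long as $v\notin A$. By maximality, a stage that does not add $v$ uses the component of $b$, and so adds a new proper ancestor of $b$. Hence $v$ is added within $h$ stages. Since $T$ has height at most $h$, we get the following lemma.

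\begin{lemma}\label{lemEars}
The ears partition $E(G)$ and have rank at most $h^2$. Every top of an ear is either $o$ or a vertex of an ear of smaller rank.
\end{lemma}

Each vertex $v\ne o$ is an internal vertex of exactly one ear. If $v$ is not a leaf, this ear contains one edge from $v$ to a child, and we call that edge \emph{preferred}. On a leg of an ear, all edges are preferred except the top edge, which is not. Call a bow \emph{proper} if neither of its legs has a preferred top edge. A proper bow that contains a preferred edge must also contain the tree edge directly above it. This gives the next lemma, which will let the core take edges away from the ears without doing harm.

\begin{lemma}\label{lemTakeover}
Let $P$ be a proper bow and $Q$ an ear. If $P$ contains an edge of a leg of $Q$, then it contains all higher edges of that leg. If $P$ contains the chord of $Q$, then it contains all of $Q$.
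\end{lemma}

\subsection{Algorithm {\sc Link}}

We would like to give private bows to every pair of vertices that is joined by many bows. This is impossible in general, since unboundedly many pairs can compete for one tree edge. The next algorithm serves as many pairs as it can while keeping the competition bounded. A pair that is refused is then replaced by pairs with smaller bows.

Fix a positive integer $k$. Put $a_1=K_1=1$, and for $2\le\ell\le2h$ define
\begin{gather*}
 a_\ell=7a_{\ell-1}^2,\qquad \Lambda=a_{2h},\qquad m=2k+4\Lambda,\qquad C_\ell=3hK_{\ell-1},\\
 n_\ell=16k\,4^h(2h+1)\,h^2(C_\ell+1)^h,\qquad K_\ell=mn_\ell+K_{\ell-1}.
\end{gather*}
Write $K(k)=K_{2h}$. Notice that $\Lambda<7^{4^h}$ does not depend on $k$. Also $K_\ell\le bk^2K_{\ell-1}^h$ for some $b=2^{2^{O(h)}}$ that does not depend on $k$, and so
\begin{equation}\label{eqK}
 2k\le K(k)\le(2k)^{2^{O(h\log h)}} .
\end{equation}

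\step{Terminology:} The algorithm adds edges, called \emph{links}, to an auxiliary graph on $V(G)$. Every link has a positive integer length, and $\delta$ denotes distance in this auxiliary graph. A set of bows \emph{$(\ell,\rho)$-joins} $x$ to $y$ if they are proper, pairwise edge-disjoint and of size at most $\ell$, and each has one top within $\delta$-distance $\rho$ of $x$ and the other within $\delta$-distance $\rho$ of $y$.

\step{Input:} Integers $1\le\ell\le2h$ and $\rho\ge1$, and the links added so far. If $\ell=1$, the algorithm does nothing. Otherwise it has three stages.

\step{Stage 1.} We call this stage a \emph{round}. During a round, the term ``$(\ell,\rho)$-joins'' refers to the distances at the start of the round. Repeat the following step for as long as possible. Find $x$ and $y$ whose current distance satisfies $\delta(x,y)>6\rho+1$ and which are $(\ell,\rho)$-joined by $mn_\ell$ bows that are not blocked, in the sense defined below. Add a link $xy$ of length $2\rho+1$, and \emph{assign} these bows to it.

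For a vertex $t$ and a proper descendant $u$ of $t$, let $S(t,u)$ be the set of non-preferred edges from $u$ to its children that lie on a leg with top $t$ of some bow assigned in this round. The pair $(t,u)$ is \emph{saturated} if $|S(t,u)|\ge C_\ell$. A bow is \emph{blocked} if, for some saturated pair $(t,u)$, it has a leg with top $t$ that contains a non-preferred edge from $u$ to a child.

\step{Stage 2.} Run {\sc Link}$(\ell-1,\,5\rho)$.

\step{Stage 3.} Run {\sc Link}$(\ell-1,\,6a_{\ell-1}\rho)$.

\subsubsection*{Analysis of a round}

\begin{lemma}\label{lemRound}
At the end of Stage~1 of {\sc Link}$(\ell,\rho)$ the following hold.
\begin{enumerate}[{\em(i)}]
\item No bow has been assigned twice in this round, and every edge of $G$ lies in at most $h^2(C_\ell+1)^h$ of the bows assigned in this round.
\item If $(t,u)$ is saturated, then, with the new distances, there are $K_{\ell-1}$ bows that $(\ell-1,5\rho)$-join $u$ to $t$.
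\end{enumerate}
\end{lemma}

\begin{proof}
Two different links of the round cannot have bows with the same pair of tops. Otherwise the ends of the later link were at distance at most $2\rho+(2\rho+1)+2\rho$ just before it was added. In particular, no bow is assigned twice.

Every leg that contributes to $S(t,u)$ contains the edge from $u$ to its parent. The bows of one link are edge-disjoint, so a link adds at most one element to $S(t,u)$. It adds none once $(t,u)$ is saturated. Hence $|S(t,u)|\le C_\ell$, and the assigned legs with top $t$ use at most $C_\ell+1$ edges from $u$ to its children. It follows that at most $(C_\ell+1)^h$ assigned legs with top $t$ contain a given tree edge. For that edge there are at most $h$ choices of $t$, and a leg determines its bow up to at most $h$ choices of the other top. A chord lies in at most $h^2$ bows altogether. This proves (i).

For (ii), choose for each edge of $S(t,u)$ an assigned bow that contains it on a leg with top $t$. Call this leg the first leg. These $C_\ell$ bows all contain the edge from $u$ to its parent, so they belong to different links. Hence the tops of their second legs are distinct. Each of these tops is within distance $\rho+(2\rho+1)+\rho\le5\rho$ of $t$. Keep $C_\ell/h=3K_{\ell-1}$ of the bows whose second tops have the same depth, and remove from each first leg the part above $u$. The results are proper bows of size at most $\ell-1$.

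The first legs now lie in different branches at $u$, so they are pairwise edge-disjoint. The second legs are pairwise edge-disjoint because their tops are distinct and have the same depth. A second leg is a vertical path, so it shares edges with at most one first leg. Two bows with a common chord also have a common tree edge. Thus, among any $j$ of these bows, at most $j$ pairs have a common edge. The graph formed by these pairs is therefore $3$-colourable, and a largest colour class gives $K_{\ell-1}$ pairwise edge-disjoint bows.
\end{proof}

\subsubsection*{Distances in the auxiliary graph}

\begin{lemma}\label{lemLink}
{\sc Link}$(\ell,\rho)$ performs fewer than $2^\ell$ rounds in all, and the links it adds have length at most $a_\ell\rho$. If $K_\ell$ bows $(\ell,\rho)$-join $x$ to $y$ when it is called, then $\delta(x,y)\le a_\ell\rho$ when it returns.
\end{lemma}

\begin{proof}
We use induction on $\ell$. The case $\ell=1$ is trivial, since there is no bow of size at most $1$. Let $\ell\ge2$. There are $2^{\ell-1}-1$ rounds. The links added in the three stages have length at most $2\rho+1$, $5a_{\ell-1}\rho$ and $6a_{\ell-1}^2\rho$ respectively, and all three numbers are at most $a_\ell\rho$.

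If $\delta(x,y)\le6\rho+1$ after Stage~1, we are done. Otherwise fewer than $mn_\ell$ of the given bows are unblocked at that time, and so at least $K_{\ell-1}$ are blocked. For each blocked bow, take a saturated pair $(t,u)$ that blocks it and remove the part of the corresponding leg above $u$. The resulting bows are proper, pairwise edge-disjoint and of size at most $\ell-1$.

By Lemma~\ref{lemRound}(ii) and the induction hypothesis, after Stage~2 we have $\delta(u,t)\le5a_{\ell-1}\rho$ for every pair $(t,u)$ saturated in Stage~1. So the shortened bows now $(\ell-1,6a_{\ell-1}\rho)$-join $x$ to $y$. By the induction hypothesis again, $\delta(x,y)\le6a_{\ell-1}^2\rho$ after Stage~3.
\end{proof}

\subsection{Algorithm {\sc BalancedCore}}

We use three standard facts.
\begin{itemize}
\item \emph{The local lemma} (see \cite{as}). Suppose that finitely many bad events are determined by independent random variables, and that for each bad event, the bad events that share a variable with it, itself included, have total probability at most $1/4$. Then with positive probability no bad event occurs.
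\item \emph{The Beck--Fiala theorem} \cite{bf}. Real vectors of $\ell_1$-norm at most $\gamma$ can be given signs so that every coordinate of their signed sum has absolute value at most $2\gamma$.
\item \emph{Integrality of circulations} (see \cite{schrijver}). If there is a real circulation that satisfies given integer lower and upper bounds on the edges, then there is an integer one.
\end{itemize}

\step{Input:} The graph $G$, the tree $T$ and the preferred edges.

\step{Output:} A balanced oriented subgraph $\vec W$ of $G$, called the \emph{core}, which is a union of edge-disjoint directed proper bows.

\step{Stage 1.} For each power of two $k=1,2,4,\dots$ with $k\le|E(G)|$, run {\sc Link}$(2h,1)$ with this value of $k$, on a separate auxiliary graph that initially has no links. We call $k$ the \emph{scale} of the links so created. By Lemma~\ref{lemLink}, all links have length at most $\Lambda$.

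\step{Stage 2.} Split the $mn_\ell$ bows of every link into $m$ groups of $n_\ell$ bows. Retain one bow from each group, in such a way that all retained bows, over all scales, are pairwise edge-disjoint.

To see that this is possible, pick one bow from each group uniformly and independently. Fix an edge of $G$. By Lemma~\ref{lemRound}(i), the expected number of picked bows through this edge that come from one round of scale $k$ is at most $1/(16k\,4^h(2h+1))$. There are fewer than $4^h$ rounds of each scale, and the sum of $1/k$ over the scales is less than $2$. So the expected total is at most $1/(8(2h+1))$. For any two bows from different groups that share an edge, let the corresponding bad event be that both are picked. A bow has at most $2h+1$ edges, so the bad events involving a given group have total probability at most $1/8$. Every bad event involves two groups, and hence the local lemma applies.

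\step{Stage 3.} We now direct the retained bows, treating each scale $k$ separately. Among the $m$ retained bows of each link, call $2k$ \emph{main} and the other $4\Lambda$ \emph{spare}. Let $H$ be the multigraph on $V(G)$ in which every retained bow of this scale is an edge between its tops. Give each bow of a link $xy$ the reference direction from its top near $x$ to its top near $y$. Flows in $H$ are real-valued, and a negative value means flow against the reference direction. For a link $e$, let $\phi_e$ be the flow with value $1/(4\Lambda)$ on each spare bow of $e$ and value $0$ elsewhere. A flow has \emph{cost at most $\gamma$} if it has the form $\sum_e\mu_e\phi_e$ with $\sum_e|\mu_e|\le\gamma$.

We claim that for each link $xy$, one unit can be sent from $x$ to $y$ by a flow whose cost is at most the length $2\rho+1$ of the link. We use induction on the order in which the links were added. Let $P$ be a retained bow of $xy$, running from $t$ to $t'$. There is a path of earlier links of length at most $\rho$ from $x$ to $t$, and another from $t'$ to $y$. So we can add a flow of cost at most $2\rho$ to the unit flow along $P$ and obtain a unit flow $g_P$ from $x$ to $y$. The average of $g_P$ over the spare bows of $xy$ has cost at most $2\rho+1$, which proves the claim.

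Split the main bows of each link into $k$ pairs. For a pair $P,P'$, the flow $g_P-g_{P'}$ is a circulation. It is the sum of one unit along $P$, one unit against $P'$, and a flow of cost at most $2\Lambda$. Apply the Beck--Fiala theorem to the coefficient vectors $(\mu_e)$ of these last flows. This gives signs for which the signed sum of all the circulations $g_P-g_{P'}$ has every coefficient at most $4\Lambda$ in absolute value. The sum is therefore a circulation with values in $[-1,1]$ on the spare bows. In each link it has value $1$ on $k$ main bows and value $-1$ on the other $k$.

Take an integer circulation with the same values on the main bows and with values in $\{-1,0,1\}$ on the spare bows. Discard the bows of value $0$, and direct the others according to their signs. The directed bows of all scales together form $\vec W$. It is balanced, and every link of scale $k$ has $k$ main bows directed each way.

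\subsubsection*{Distances in $\boldsymbol{\vec W}$}

One notion will allow us to treat disjoint paths and deleted arcs together. Let $\pi$ be a labelling of the vertices of an oriented graph by integers. An arc $uv$ \emph{crosses the level} $i\in\mathbb Z$ if $\pi(u)\le i<\pi(v)$, and it is \emph{steep} if $\pi(v)\ge\pi(u)+2$. We call $\pi$ \emph{$k$-tame} if every level is crossed by fewer than $k$ steep arcs. For instance, distance from a fixed vertex in a strong orientation is $1$-tame. A labelling that is $k$-tame for an oriented graph is also $k$-tame for its subgraphs.

\begin{lemma}\label{lemWindow}
Let $\pi$ be $k$-tame. Suppose that there are $k$ arc-disjoint directed trails of length at most $\ell$, each starting at a label at most $\alpha$ and ending at a label at least $\beta$. Then $\beta-\alpha\le k\ell$.
\end{lemma}

\begin{proof}
Each trail crosses all levels $i$ with $\alpha\le i<\beta$. An arc that is not steep crosses at most one level, so such arcs of the trails cross at most $k\ell$ levels in all. Any remaining level in this range would be crossed by $k$ steep arcs, one from each trail.
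\end{proof}

\begin{lemma}\label{lemCore}
The core $\vec W$ has the following properties.
\begin{enumerate}[{\em(i)}]
\item Each of its bows lies on a closed directed walk in $\vec W$ of length at most $(2\Lambda+1)(2h+1)$.
\item Let $k$ be a power of two, and let $\pi:V(G)\to\mathbb Z$ be $k$-tame for $\vec W$. If $G$ has $K(k)$ edge-disjoint proper bows with tops $x$ and $y$, then $|\pi(x)-\pi(y)|\le k(2h+1)\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), fix a scale. We show by induction that the ends of a link of length $2\rho+1$ are joined in both directions by walks in $\vec W$ of length at most $(2\rho+1)(2h+1)$. Take a main bow of the link that has the required direction. Extend it at both ends along paths of earlier links of length at most $\rho$, using the walks given by the induction hypothesis. This is the desired walk. Now the two tops of any bow of this link are at $\delta$-distance at most $4\rho+1\le2\Lambda$. So the bow can be closed by a directed walk of length at most $2\Lambda(2h+1)$.

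For (ii), put $\theta=k(2h+1)$. We show by induction that $|\pi(x')-\pi(y')|\le(2\rho+1)\theta$ for each link $x'y'$ of scale $k$ and length $2\rho+1$. By the induction hypothesis, its $k$ main bows in the reference direction start at labels at most $\pi(x')+\rho\theta$ and end at labels at least $\pi(y')-\rho\theta$. Lemma~\ref{lemWindow} gives $\pi(y')-\pi(x')\le(2\rho+1)\theta$. The other $k$ main bows give the reverse inequality.

Finally, the hypothesis of (ii) and (\ref{eqK}) imply $k\le|E(G)|$, so $k$ is one of the scales. The given bows $(2h,1)$-join $x$ to $y$. Hence Lemma~\ref{lemLink} gives $\delta(x,y)\le\Lambda$ at this scale, and so $|\pi(x)-\pi(y)|\le\Lambda\theta$.
\end{proof}

\section{Short Disjoint Paths in Diameter $\boldsymbol d$ Graphs}\label{secUpper}

\subsection{Extending the Core to a Well-Balanced Orientation}

Nash-Williams deduced Theorem~\ref{thmNW} from the following pairing theorem. Here $d_G(X)$ is the number of edges of $G$ with exactly one end in $X$.

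\begin{theorem}\cite{nw}\label{thmPairing}
For every graph $G$ there is a set $M$ of new edges, forming a perfect matching of the vertices of odd degree, such that
\[
 d_M(X)\le d_G(X)-2\floor{\lambda_G(u,v)/2}
\]
for all $X\subseteq V(G)$, $u\in X$ and $v\notin X$.
\end{theorem}

\begin{lemma}\label{lemExtend}
Let $L=h^2(2\Lambda+2)(2h+1)$. The core $\vec W$ extends to a well-balanced orientation $\vec G$ of $G$ in which every vertex has directed paths of length at most $L$ to and from $o$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemTakeover}, an ear $Q$ either lies in a single bow of $\vec W$ or keeps its chord outside $\vec W$. In the second case, the edges that a leg of $Q$ shares with $\vec W$ form a top segment of that leg, possibly empty, and they all lie in one bow. The other edges of $Q$ then form a trail $Q'$.

Take $M$ from Theorem~\ref{thmPairing}. Delete the edges of $\vec W$ from $G+M$, and replace every trail $Q'$ by a single edge between its ends, or by a loop if it is closed. All degrees in the resulting graph are even, so it has a balanced orientation. Restoring the trails and $\vec W$, we obtain a balanced orientation of $G+M$ that extends $\vec W$ and in which every $Q'$ is directed. Let $\vec G$ be its restriction to $G$.

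If $u\in X$ and $v\notin X$, then the number of arcs of $\vec G$ leaving $X$ is at least
\[
 \tfrac12\bigl(d_G(X)+d_M(X)\bigr)-d_M(X)\ge\floor{\lambda_G(u,v)/2}.
\]
By Menger's theorem, $\vec G$ is well-balanced.

Let $v$ be a vertex of an ear $Q$. If $v$ lies on $Q'$, follow $Q'$ from $v$ to its last vertex. In every case we are now at a top of $Q$, or on a bow of $\vec W$ that contains a top of $Q$. By Lemma~\ref{lemCore}(i), $v$ therefore reaches a top of $Q$ in at most $(2\Lambda+2)(2h+1)$ steps. In the same way, $v$ is reached from a top of $Q$ in at most this many steps. Lemma~\ref{lemEars} and induction on the rank complete the proof.
\end{proof}

\subsection{Tame Labellings of $\boldsymbol{\vec G}$ Take Few Values}

A \emph{sunflower} is a family of sets in which any two members have the same intersection. Erd\H{o}s and Rado \cite{er} proved that any family of more than $\sigma!\,(s-1)^\sigma$ distinct sets of size $\sigma$ contains a sunflower with $s$ members.

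\begin{lemma}\label{lemValues}
There is a constant $c_0=2^{2^{O(h)}}$, depending only on $h$, such that for every $k\ge1$, every $k$-tame labelling of $\vec G$ takes at most $(2k)^{c_0}$ distinct values.
\end{lemma}

\begin{proof}
We may assume that $k$ is a power of two, since rounding $k$ up costs only a factor of two in $c_0$. Put
\[
 s=K(k)+3,\qquad \sigma=(2L+1)(h+1),\qquad g=2kL\bigl((2h+1)\Lambda+1\bigr)+1,
\]
and let $R=(2L+1)^2(2h+2)^{2L+1}$. We show that a $k$-tame labelling $\pi$ takes at most $gR\,\sigma!\,s^\sigma$ values. By (\ref{eqK}) and $L=2^{2^{O(h)}}$, this bound has the required form. Suppose that $\pi$ takes more values. Then there are more than $R\,\sigma!\,s^\sigma$ vertices whose labels differ pairwise by at least $g$.

\step{Choosing parallel walks.} For each such vertex $v$, follow a shortest directed path from $o$ to $v$ and then a shortest directed path from $v$ to $o$. This gives a closed walk $w_v(0),\dots,w_v(q)$ with $q\le2L$ and $v=w_v(p_0)$ for some $p_0$. The \emph{pattern} of the walk records $q$, $p_0$, the depth in $T$ of each of its vertices, and which of its steps are chords. There are at most $R$ patterns, so more than $\sigma!\,s^\sigma$ of our vertices have the same pattern. For these vertices, the sets
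\[
 \{(p,a): 0\le p\le q,\ a\text{ is }w_v(p)\text{ or an ancestor of }w_v(p)\}
\]
are distinct and have a common size, which is at most $\sigma$. Let $U$ be a set of $s$ vertices whose sets form a sunflower.

For each position $p$, any two of the vertices $w_v(p)$, $v\in U$, have the same lowest common ancestor $x_p$. As these vertices have equal depth, there are two possibilities. Either they all equal $x_p$, and we call $p$ \emph{common}, or they lie in distinct branches at $x_p$, and we call $p$ \emph{split}. The positions $0$ and $q$ are common, and $p_0$ is split. Let $p_1<p_0<p_2$ be the common positions nearest to $p_0$, and put $z=x_{p_1}$ and $z'=x_{p_2}$. For $p_1\le p<p_2$, at least one of $p$ and $p+1$ is split.

\step{The labels of $z$ and $z'$ are close.} Let $p_1\le p<p_2$. Suppose first that the step from $p$ to $p+1$ is along tree edges. Their lower ends cannot all be equal, for then their upper ends would be equal too. So the lower ends lie in distinct branches at some vertex $x$. The upper ends then all equal $x$ or lie in the same distinct branches. Hence $x_p=x_{p+1}$.

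Suppose next that the step is along chords and that $x_p\ne x_{p+1}$. The chords form a matching, so both positions are split. Extend each of the $s$ chords by the vertical paths from $w_v(p)$ to $x_p$ and from $w_v(p+1)$ to $x_{p+1}$. Discard the at most two chords for which one of these paths has a preferred top edge. If one of $x_p,x_{p+1}$ is an ancestor of the other, also discard the chord, if any, whose path to the higher vertex lies in the branch that contains the lower one. All remaining vertical paths are pairwise edge-disjoint. So we have at least $K(k)$ edge-disjoint proper bows with tops $x_p$ and $x_{p+1}$, and Lemma~\ref{lemCore}(ii) gives $|\pi(x_p)-\pi(x_{p+1})|\le k(2h+1)\Lambda$.

Summing over $p$, we obtain
\begin{equation}\label{eqClose}
 |\pi(z)-\pi(z')|\le2Lk(2h+1)\Lambda .
\end{equation}

\step{The labels of $z$ and $z'$ are far apart.} The parts of the walks from position $p_1$ to position $p_0$ are paths from $z$ to the vertices of $U$, of length at most $L$. They are arc-disjoint. Indeed, the position of a vertex on these paths equals its distance from $o$, so a shared arc would be used at the same step. This is impossible, because one end of that step is split. Similarly, the parts from $p_0$ to $p_2$ are arc-disjoint paths from the vertices of $U$ to $z'$, of length at most $L$.

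Let $\beta$ be the $k$-th largest label in $U$, and let $\alpha$ be the $k$-th smallest. Since $s\ge2k$, we have $\beta-\alpha\ge g$. Lemma~\ref{lemWindow}, applied to the paths from $z$ to the $k$ vertices with largest labels, gives $\pi(z)\ge\beta-kL$. Applied to the paths from the $k$ vertices with smallest labels to $z'$, it gives $\pi(z')\le\alpha+kL$. Hence
\[
 \pi(z)-\pi(z')\ge g-2kL=2Lk(2h+1)\Lambda+1,
\]
which contradicts (\ref{eqClose}).
\end{proof}

\subsection{The Upper Bound}

We can now prove our main theorem.

\begin{theorem}\label{thmMain}
For every $d\ge1$ there is a constant $c(d)=2^{2^{O(d)}}$ such that every $2$-edge connected graph $G$ of diameter at most $d$ has a well-balanced orientation $\vec G$ in which the following hold for all $k\ge1$ and all distinct vertices $u$ and $v$.
\begin{enumerate}[{\em(i)}]
\item If $\lambda_G(u,v)\ge2k$, then there are $k$ arc-disjoint directed paths from $u$ to $v$, each of length at most $(2k)^{c(d)}$.
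\item If $F$ is a set of fewer than $k$ arcs and $v$ is reachable from $u$ in $\vec G-F$, then the distance from $u$ to $v$ in $\vec G-F$ is at most $(2k)^{c(d)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
As explained at the start of Section~\ref{secCore}, we may work with the subdivided graph. For (ii), deleting an original arc corresponds to deleting one arc of its subdivision. Take $\vec G$ from Lemma~\ref{lemExtend}, and put $c(d)=2c_0$.

For (i), there are $k$ arc-disjoint paths from $u$ to $v$ because $\vec G$ is well-balanced. Choose them with minimum total length. Reverse their arcs and give these weight $-1$, and give every other arc weight $1$. A directed cycle of negative weight in this digraph would yield a $\{0,1\}$-flow of value $k$ from $u$ to $v$ on fewer arcs, contrary to our choice. So there is no such cycle, and hence there is an integer labelling $\pi$ whose increase along each arc of this digraph is at most the weight of that arc. In $\vec G$, this means that $\pi$ increases by at least $1$ along every arc of the chosen paths, and by at most $1$ along every other arc.

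All steep arcs therefore lie on the chosen paths, and each of these paths crosses a given level at most once. So $\pi$ is $(k+1)$-tame. The labels along each path are distinct. By Lemma~\ref{lemValues}, each path has length less than $(2k+2)^{c_0}\le(2k)^{2c_0}$.

For (ii), label each vertex by its distance from $u$ in $\vec G-F$, and give the label $|V(G)|$ to the vertices that cannot be reached. Every steep arc of $\vec G$ belongs to $F$, so this labelling is $k$-tame. It takes all the values from $0$ to the label of $v$, and Lemma~\ref{lemValues} gives the bound.
\end{proof}

\begin{corollary}\label{corMain}
$f_k(d)\le(2k)^{c(d)}$. Moreover, every $2k$-edge connected graph of diameter at most $d$ has an orientation whose diameter stays at most $(2k)^{c(d)}$ after the deletion of any $k-1$ arcs.
\end{corollary}

\begin{remark}
If all degrees of $G$ are even, then the pairing $M$ is empty and the orientation in Theorem~\ref{thmMain} is balanced.
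\end{remark}

\section{The Lower Bound}\label{secLower}

We place a shallow tree over a thick path, so that few tree edges pass over any one point of the path. Layered examples in this spirit are used in \cite{cpt} for packings of spanning trees.

For $t,w\ge0$ we define a tree $B(t,w)$ on the vertices $1,\dots,N(t,w)$. Some of its edges are called \emph{long}, and all the others join consecutive integers. The tree $B(0,w)$ is a single vertex, and $B(t,0)$ is the path $1,\dots,t+1$ with no long edges. For $t,w\ge1$, place a copy of $B(t-1,w)$ after a copy of $B(t,w-1)$, and join the first vertices of the two copies by a long edge.

By induction, every vertex of $B(t,w)$ is within distance $t$ of the vertex $1$, and each gap between consecutive integers is spanned by at most $w$ long edges. Also $N(t,w)=N(t,w-1)+N(t-1,w)$, which together with the initial values gives $N(t,w)=\binom{t+w+1}{w+1}$.

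\begin{theorem}\label{thmLower}
$\displaystyle f_k(d)\ge\frac1{2k}\left(\binom{\floor{d/2}+2k}{2k}-1\right)$.
\end{theorem}

\begin{proof}
Let $t=\floor{d/2}$ and $N=N(t,2k-1)=\binom{t+2k}{2k}$. We may assume that $t\ge1$. Form $G$ from the long edges of $B(t,2k-1)$ by adding $2k$ parallel \emph{short} edges across every gap. Then $G$ is $2k$-edge connected and has diameter at most $2t$.

Consider an orientation of $G$ with $k$ arc-disjoint paths from $1$ to $N$ and $k$ arc-disjoint paths from $N$ to $1$. At most $2k-1$ long edges span any gap, so fewer than $k$ of them point in one of the two directions. Hence one of the $2k$ paths uses a short edge at this gap. There are $N-1$ gaps, and so one of the paths has length at least $(N-1)/(2k)$.
\end{proof}

\begin{remark}
Parallel edges are not essential. Replace each vertex by a complete graph on $2k+1$ vertices, one of which is marked and receives the long edges. Replace each bundle of short edges by a matching of size $2k$ that joins the two marked vertices. The new graph is simple and $2k$-edge connected, its diameter is at most $2t+2$, and the same argument applies.
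\end{remark}

Theorem~\ref{thmLower} gives $f_k(d)=\Omega(k^{\floor{d/2}-1})$ for fixed $d$, so no exponent independent of $d$ is possible in Theorem~\ref{thmMain}(i). For fixed $k$ it gives $f_k(d)=\Omega(d^{2k})$, which is the right order when $k=1$ by Theorem~\ref{thmCT}. We do not know whether $f_k(d)=O(d^{2k})$ for every fixed $k$, or even whether $f_2(d)$ is bounded by a polynomial in $d$.

\end{document}
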